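\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=1.2in]{geometry}
\usepackage{sectsty}
\sectionfont{\Large\sc\centering}
\subsectionfont{\sc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal O}
\newcommand{\oo}{\mathfrak o}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ad}{\mathbb A}
\newcommand{\dual}{\boldsymbol\omega}
\newcommand{\cu}[1]{\{\!\{#1\}\!\}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Reciprocity laws and the trace map for arithmetic surfaces\\ via the projective line}
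\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of Morrow's theorems on residues on an arithmetic surface: reciprocity along a vertical curve, the formula for Grothendieck's trace map as a sum of residues, and reciprocity along any curve once the points at infinity are included. A trace between complete fields reduces the vertical law to the projective line. The integrality of adelic residues follows from the vanishing of $H^2$, without any explicit description of the dualizing sheaf.
\end{abstract}

\section{Introduction}
The residues of a rational differential on a smooth projective curve add up to zero, and summation of residues therefore defines the trace map of Serre duality \cite[Ch.~II]{Serre}. This picture was carried to higher dimensional varieties by A.~Parshin \cite{Parshin}, A.~Beilinson \cite{Beilinson}, V.~Lomadze \cite{Lomadze} and A.~Yekutieli \cite{Yekutieli}, and to a surface fibred over a curve by D.~Osipov \cite{Osipov}. The arithmetic case is due to M.~Morrow \cite{M1,M2}. For an arithmetic surface $\pi:X\to S=\Spec\OO_K$, a curve $y\subset X$ and a closed point $x\in y$ over $s\in S$, he constructed a residue map
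\[\Res_{x,y}:\Omega_{K(X)/K}\to K_s.\]
Our aim is to reprove the three theorems of \cite{M2} about these maps, under the same hypotheses and by a shorter route. From \cite{M1,M2} we take only the definition of the residue of a two-dimensional local field, including its independence of choices, without which the theorems cannot be stated. Section \ref{s:res} recalls this definition.

Section \ref{s:vert} proves that
\[\sum_{x\in y}\Res_{x,y}\omega=0\]
for every vertical curve $y$. The proof in \cite[\S3]{M2} adds the reciprocity laws around all the points of the fibre, compares horizontal residues with residues on the generic fibre, and applies the residue theorem there. This gives a law for the whole fibre, from which $y$ is isolated by weak approximation. We use none of these steps. We map the surface to $\PP^1$ and take the trace from the \emph{completion} of the function field at $y$, a field which does not see the other components. What remains is a statement about $\PP^1$ that can be read off from Laurent expansions. The sum also turns out to be finite.

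Section \ref{s:trace} shows that summing residues gives a morphism from the adelic complex of the dualizing sheaf $\dual$ to that of $S$, and that the induced map is Grothendieck's trace
\[\tr_\pi:H^1(X,\dual)\to\OO_K.\]
The longest step in \cite[\S4]{M2} is to show that the residue of an adele is integral at almost all $s$. It is done by a case analysis of the polar curves, and it depends on the main theorem of \cite{M1}, which describes $\dual$ by residues. We reverse the logic. The trace formula for cocycles is proved first, and integrality follows from it in a few lines because $H^2(X,\dual)=0$. Reciprocity around a point is needed in this section, and we include its proof.

Section \ref{s:arch} treats the points at infinity and the law $\prod_{x\in y}\psi_{x,y}(\omega)=1$ along an arbitrary curve. This comes directly from the formula for horizontal residues.

The only earlier proof of the vertical law in mixed characteristic that we know is Morrow's. D.~Liu \cite{DLiu} follows its strategy to prove multiplicative analogues, and W.~Czerniawska and P.~Dolce \cite{CD} extend the reciprocity laws to completed adeles with fibres at infinity.

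\subsection{Notation}
Throughout, $\OO_K$ is a Dedekind domain of characteristic zero with finite residue fields, $K$ is its field of fractions, and $S=\Spec\OO_K$. The completions at a closed point $s\in S$ are $\OO_s$ and $K_s$. The scheme $X$ is normal, proper and flat over $S$, and its generic fibre $X_\eta$ is a smooth, geometrically connected curve. We put $E=K(X)$ and $\Omega=\Omega^1_{E/K}$.

Curves on $X$ are irreducible and are identified with their generic points; in `$x\in y$' the point $x$ is closed. The ring of integers of a discretely valued field $F$ is $\OO_F$. `Almost all' means all but finitely many.

\subsection{Acknowledgements}
Several ideas below are borrowed. Reducing a residue theorem to $\PP^1$ by a trace is the classical method for curves \cite[Ch.~II]{Serre}, and finite projections play a similar role in rigid analytic duality \cite{Beyer}. The proof of proposition \ref{p:point} is a condensed form of the one in \cite[\S3]{M1}. Completing the base, the comparison in lemma \ref{l:hor}, and identifying the trace on the generic fibre all follow \cite{M2}, and lemma \ref{l:finite} sharpens a convergence lemma found there. The morphism of adelic complexes goes back to \cite{Osipov}, and the horizontal law to I.~Fesenko \cite[\S27]{Fesenko}.

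\section{Residue maps in dimension two}\label{s:res}

\subsection{Two-dimensional local fields}
Let $k'/k$ be finite extensions of $\mathbb Q_p$. The field $k'\cu T$ consists of the series $\sum_{i\in\mathbb Z}a_iT^i$ whose coefficients $a_i\in k'$ are bounded and tend to $0$ as $i\to-\infty$. Its ring of integers consists of the series with integral coefficients. For $M=k'((T))$ or $M=k'\cu T$, set
\[\Res_M\Big(\sum_i a_iT^i\,dT\Big)=\begin{cases}\phantom{-}\Tr_{k'/k}a_{-1}&\text{if }M=k'((T)),\\-\Tr_{k'/k}a_{-1}&\text{if }M=k'\cu T.\end{cases}\]

Now let $F\supset k$ be a two-dimensional local field, and let $k_F$ be the algebraic closure of $k$ in $F$. If the residue field of $F$ has characteristic zero, then $F=k_F((T))$ and $\Res_F$ is given above. Otherwise $F$ is finite over a subfield $M=k_F\cu T$, and by definition
\[\Res_F(f\,dT)=\Res_M(\Tr_{F/M}(f)\,dT).\]
In either case $\Res_F$ is a $k$-linear map to $k$ from the space $F\,dT$ of continuous differentials. It is independent of the choices of $M$ and $T$ \cite[\S2.2, Prop.~2.19, Lem.~2.21]{M1}.

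\begin{lemma}\label{l:trace}
If $F$ is finite over $M=k'((T))$ or $M=k'\cu T$, then $\Res_F(f\xi)=\Res_M(\Tr_{F/M}(f)\,\xi)$ for all $f\in F$ and $\xi\in M\,dT$.
\end{lemma}
\begin{proof}
The subfield $k_F\otimes_{k'}M$ of $F$ is $k_F((T))$ or $k_F\cu T$, and its trace to $M$ acts on coefficients by $\Tr_{k_F/k'}$. So we may assume that $k'=k_F$. In mixed characteristic the claim is then the definition. In equal characteristic $F/M$ is totally and tamely ramified, so $F=k_F((\tau))$ with $\tau^e=cT$ and $c\in k_F^\times$. The trace sends $\sum_i a_i\tau^i\,d\tau/\tau$ to $\sum_j a_{ej}(cT)^j\,dT/T$, which preserves the coefficient $a_0$.
\end{proof}

\subsection{Residues on the surface}
Let $x\in X$ be a closed point over $s$. Since $X$ is excellent, $A_x=\widehat\OO_{X,x}$ is a two-dimensional normal domain. For a height one prime $\qq\subset A_x$, the completion $F_\qq$ of $\Frac A_x$ at $\qq$ is a two-dimensional local field containing $k=K_s$. For a curve $y$ through $x$ one defines
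\[\Res_{x,y}=\sum_{\qq|y}\Res_{F_\qq}:\Omega\to K_s,\]
where $\qq$ runs over the finitely many primes of $A_x$ lying over $y$.

\subsection{Projection to the line}\label{ss:proj}
Fix $s$. Put $k=K_s$ and $\oo=\OO_s$, and let $\varpi\in\OO_K$ be a uniformiser at $s$. The scheme $X'=X\times_S\Spec\oo$ has special fibre $X_s$, and at the points of this fibre it has the same completed local rings as $X$. Hence $X'$ is normal. It is integral because its generic fibre is; let $E'$ be its function field.

\begin{lemma}
There is a finite surjective $\oo$-morphism $\phi:X'\to\PP^1_\oo$.
\end{lemma}
\begin{proof}
The proper curve $X_s$ has an ample line bundle. As $H^2(X_s,\OO_{X_s})=0$, this bundle lifts to all infinitesimal neighbourhoods of $X_s$, and so to an ample bundle $\mathcal L$ on $X'$ \cite[5.4.1, 5.4.5]{EGA}. Choose a section $\sigma_0$ of a power of $\mathcal L$ which is non-zero at the generic points of $X_s$. Choose a section $\sigma_1$ of a power of $\mathcal L$ which is non-zero at the finitely many zeros of $\sigma_0$ on $X_s$. After taking powers they have the same degree, and by properness they have no common zero. The morphism $\phi=(\sigma_0:\sigma_1)$ is finite because $\phi^*\OO(1)$ is ample, and it is surjective by dimension.
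\end{proof}

Let $t$ be the coordinate on $\PP^1_\oo$, so that $\Omega\subset E'\,dt$. For a closed point $u\in\PP^1_\oo$ let $B_u$ be the completed local ring. If $u\ne\infty$, choose a monic lift $h_u\in\oo[t]$ of the irreducible polynomial defining $u$. By Hensel's lemma $h_u$ has a simple root $a_u\in B_u$ congruent to $t$ modulo the maximal ideal. Put $k_u=k(a_u)$, an unramified extension of $k$, and $t_u=t-a_u$. Then $h_u(t)$ is $t_u$ times a unit of $B_u$. For $u=\infty$ put $k_u=k$ and $t_u=1/t$. In all cases
\[B_u=\OO_{k_u}[[t_u]].\]
Write $M_\pp$ for the completion of $\Frac B_u$ at a height one prime $\pp$, and $M_u=k_u\cu{t_u}$ for the one at $\pp=\varpi B_u$. Since $dt$ is $dt_u$ or $-t_u^{-2}dt_u$, we have
\begin{equation}\label{e:bound}
\Res_{M_u}(\OO_{M_u}\,dt)\subseteq\oo\quad\text{for all }u,\qquad\Res_{M_u}(B_u\,dt)=0\quad\text{for }u\neq\infty.
\end{equation}

A finite algebra splits on completion into the product of its completed local rings. Applied twice, this gives
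\begin{equation}\label{e:split}
(\phi_*\OO_{X'})_u\otimes_{\OO_{\PP^1,u}}B_u=\prod_{\phi(x)=u}A_x,\qquad A_x\otimes_{B_u}M_\pp=\prod_{\qq|\pp}F_\qq.
\end{equation}
Let $\Tr_x$ be the trace from $\Frac A_x$ to $\Frac B_u$, where $u=\phi(x)$. Traces commute with extension of scalars, so lemma \ref{l:trace} yields
\begin{equation}\label{e:local}
\sum_{\qq|\pp}\Res_{F_\qq}(f\,dt)=\Res_{M_\pp}(\Tr_x(f)\,dt)\qquad(f\in\Frac A_x).
\end{equation}

\section{Reciprocity along vertical curves}\label{s:vert}
We keep the notation of subsection \ref{ss:proj}, and let $y$ be an irreducible component of $X_s$.

\begin{theorem}\label{t:vert}
Let $\omega\in\Omega$. Then $\Res_{x,y}\omega=0$ for almost all $x\in y$, and
\[\sum_{x\in y}\Res_{x,y}\omega=0\quad\text{in }K_s.\]
\end{theorem}

We prove the finiteness first, in a form that will also serve for adeles.

\begin{lemma}\label{l:finite}
Let $\omega\in\Omega$.
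\begin{enumerate}
\item[(i)] There is $c\ge0$ such that $\Res_{x,y}(\OO_{X,y}\,\omega)\subseteq\varpi^{-c}\oo$ for all $x\in y$.
\item[(ii)] $\Res_{x,y}(\OO_{X,x}\,\omega)=0$ for almost all $x\in y$.
\end{enumerate}
\end{lemma}
\begin{proof}
After multiplying by a power of $\varpi$, we may assume that $\omega=f\,dt$ with $f\in\OO_{X',y}$. For $\qq|y$ the trace maps $\OO_{F_\qq}$ into $\OO_{M_u}$, so (i) follows from lemma \ref{l:trace} and \eqref{e:bound}.

For almost all $x\in y$, the function $f$ is regular at $x$, the point $u=\phi(x)$ is not $\infty$, and no other component of $X_s$ passes through $x$. For such $x$ the primes over $y$ are exactly those over $\varpi B_u$. So by \eqref{e:local} and \eqref{e:bound},
\[\Res_{x,y}(\OO_{X,x}\,\omega)\subseteq\Res_{M_u}(\Tr_x(A_x)\,dt)\subseteq\Res_{M_u}(B_u\,dt)=0.\qedhere\]
\end{proof}

Let $L$ be the completion of $k(t)$ at the generic point of the special fibre of $\PP^1_\oo$. It is a subfield of every $M_u$. The next lemma is the theorem for the line, with coefficients in $L$.

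\begin{lemma}\label{l:line}
For every $g\in L$, the series $\sum_u\Res_{M_u}(g\,dt)$ converges to $0$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the ring obtained from $\oo[t]$ by inverting all the polynomials $h_u$, and suppose first that $g\in\Lambda$. For every $u$ we have $\Lambda\subset B_u[1/t_u]$. Hence $g\,dt$ has the same expansion in $M_u=k_u\cu{t_u}$ as in $k_u((t_u))$. The latter field is the completion of $k(t)$ at the point $z_u\in\PP^1_k$ given by $h_u=0$, or by $t=\infty$ if $u=\infty$. Thus $\Res_{M_u}(g\,dt)$ is minus the ordinary residue of $g\,dt$ at $z_u$. The points $z_u$ are distinct and include all poles of $g\,dt$. So almost all terms vanish, and their sum is zero by the residue theorem on $\PP^1_k$.

In general we may assume that $g\in\OO_L$. Since $\Lambda/\varpi\Lambda=(\oo/\varpi)(t)=\OO_L/\varpi\OO_L$, for each $n$ there is $g_n\in\Lambda$ with $g\equiv g_n\bmod\varpi^n\OO_L$. By \eqref{e:bound}, the series for $g$ and for $g_n$ agree term by term modulo $\varpi^n$. So almost all terms for $g$ lie in $\varpi^n\oo$, and their sum is zero modulo $\varpi^n$, for every $n$.
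\end{proof}

\begin{proof}[Proof of theorem \ref{t:vert}]
Finiteness is lemma \ref{l:finite}(ii). For each component $y'$ of $X_s$ let $E_{y'}$ be the completion of $E'$ at $y'$, so that $E'\otimes_{k(t)}L=\prod_{y'}E_{y'}$. Extending scalars to $M_u$ and using \eqref{e:split}, we get
\[\prod_{y'}E_{y'}\otimes_LM_u\;=\;E'\otimes_{k(t)}M_u\;=\;\prod_{\phi(x)=u}\ \prod_{\varpi\in\qq\subset A_x}F_\qq.\]
Each field $F_\qq$ on the right is a factor of exactly one algebra $E_{y'}\otimes_LM_u$. Its valuation then extends that of $E_{y'}$, because the valuation of the complete field $L$ has a unique extension to $E_{y'}$. In other words, $\qq$ lies over $y'$. Therefore
\[E_y\otimes_LM_u=\prod_{x\in y,\ \phi(x)=u}\ \prod_{\qq|y}F_\qq.\]

Write $\omega=f\,dt$ and put $g=\Tr_{E_y/L}f\in L$. By the last display, $g$ is equal in $M_u$ to the sum of the traces $\Tr_{F_\qq/M_u}f$ over these factors. Lemma \ref{l:trace} now gives
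\[\sum_{x\in y,\ \phi(x)=u}\Res_{x,y}\omega=\Res_{M_u}(g\,dt).\]
Sum over $u$ and apply lemma \ref{l:line}.
\end{proof}

\begin{remark}
The theorem extends to forms $f\,dt$ with $f\in E_y$, as a convergent series. Indeed $\Omega$ is dense in $E_y\,dt$, and the proof of lemma \ref{l:finite}(i) shows that $\Res_{x,y}(\OO_{E_y}dt)\subseteq\oo$ for all $x$. Osipov's example of an infinite sum of residues \cite[\S1.2]{Osipov} is a form with completed coefficients of this kind.
\end{remark}

\section{The trace map as a sum of residues}\label{s:trace}

\subsection{Horizontal curves and reciprocity around a point}
Let $z$ be a closed point of $X_\eta$, with residue field $K(z)$. Write $\res_z\omega\in K(z)$ for the ordinary residue, and $\Res_z\omega=\Tr_{K(z)/K}\res_z\omega$. The closures $\overline z$ are the horizontal curves of $X$.

\begin{lemma}\label{l:hor}
Let $y=\overline z$ and $\omega\in\Omega$. The pairs $(x,\qq)$ with $x\in y\cap X_s$ and $\qq|y$ correspond bijectively to the factors of $K(z)\otimes_KK_s=\prod_vK(z)_v$, and
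\[\Res_{F_\qq}\omega=\Tr_{K(z)_v/K_s}\res_z\omega.\]
In particular $\sum_{x\in y\cap X_s}\Res_{x,y}\omega=\Res_z\omega$, and every term vanishes if $\omega$ is regular at $z$.
\end{lemma}
\begin{proof}
The curve $y$ is finite over $S$, so $\OO(y)\otimes_{\OO_K}\OO_s=\prod_{x\in y\cap X_s}A_x/yA_x$. Inverting $\varpi$ gives
\[\prod_vK(z)_v=\prod_{x\in y\cap X_s}(A_x/yA_x)[1/\varpi].\]
This provides the bijection. It also shows that $y$ generates the maximal ideal of $(A_x)_\qq$, and that the residue field is $K(z)_v$. So a local parameter $\tau$ at $z$ is a uniformiser of $F_\qq$, and the completion $K(z)((\tau))$ of $E$ at $z$ embeds in $F_\qq=K(z)_v((\tau))$. The embedding acts coefficientwise, since $K(z)$ is algebraic over $K$. The formula follows.
\end{proof}

\begin{proposition}[{\cite{M1}}]\label{p:point}
Let $x\in X_s$ be a closed point and $\omega\in\Omega$. Then $\Res_{x,y}\omega=0$ for almost all curves $y\ni x$, and $\sum_{y\ni x}\Res_{x,y}\omega=0$.
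\end{proposition}
\begin{proof}
Put $u=\phi(x)$ and $T=t_u$, and write $\omega=f\,dT$ with $f\in\Frac A_x$. If $\varpi\notin\qq$ and $\omega$ has no pole at $\qq$, then $\Res_{F_\qq}\omega=0$. This applies to almost all $\qq$. It also applies to every $\qq$ which lies over no curve of $X$, for then $E\subset\OO_{F_\qq}$. So the sum is finite, and by \eqref{e:local} it equals $\sum_\pp\Res_{M_\pp}(g\,dT)$ with $g=\Tr_xf\in\Frac B_u$.

By Weierstrass preparation and division, $g=b+r/h$. Here $b\in B_u[1/\varpi]$, $h$ is a distinguished polynomial of some degree $d$, and $r\in k_u[T]$ has degree less than $d$. Let $\gamma$ be the coefficient of $T^{d-1}$ in $r$. All residues of $b\,dT$ vanish.

The primes $\pp\neq\varpi B_u$ are generated by the irreducible distinguished polynomials, and the fields $M_\pp$ are the corresponding completions of $k_u(T)$. These primes include all finite poles of $r/h$, so together they contribute $\Tr_{k_u/k}\gamma$, by the residue theorem on $\PP^1_{k_u}$. Finally, $h=T^d(1+\epsilon)$ with $\epsilon\in\varpi T^{-1}\OO_{k_u}[T^{-1}]$. Expanding $(1+\epsilon)^{-1}$ in $M_u$ shows that $T^{-1}$ has coefficient $\gamma$ in $r/h$. So the prime $\varpi B_u$ contributes $-\Tr_{k_u/k}\gamma$.
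\end{proof}

\subsection{Rational adeles}
Let $\dual$ be the relative dualizing sheaf of $\pi$ and $\tr_\pi:H^1(X,\dual)\to\OO_K$ its trace map. We need only the following general facts (see \cite{Kleiman}, \cite[\S6.4]{QLiu}, \cite[III.7.14]{Hartshorne}). The sheaf $\dual$ is a coherent subsheaf of the constant sheaf $\ul\Omega$, and it restricts to $\Omega^1_{X_\eta/K}$ on $X_\eta$. The map $\tr_\pi$ localises to the trace map of $X_\eta$, which is the sum of residues.

In the following definitions, $\mathcal M$ and $\mathcal N$ denote coherent subsheaves of $\ul\Omega$.
\begin{itemize}
\item $a(0)=\Omega$, \ $a(1)=\prod_y\dual_y$, \ $a(2)=\prod_x\dual_x$.
\item $a(01)=\bigcup_{\mathcal M}\prod_y\mathcal M_y$, \ $a(02)=\bigcup_{\mathcal M}\prod_x\mathcal M_x$.
\item $a(12,\mathcal M)$ consists of the families $(\omega_{x,y})_{x\in y}$ such that for each $y$ there is an $\mathcal N$ with $\mathcal N_y\subseteq\mathcal M_y$ and $\omega_{x,y}\in\mathcal N_x$ for all $x\in y$.
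\item $a(12)=a(12,\dual)$, \ $a(012)=\bigcup_{\mathcal M}a(12,\mathcal M)$.
\end{itemize}
All these groups embed diagonally in the $K$-vector space $a(012)$. By the theorem of Parshin, Beilinson and Huber \cite[\S5.2]{Huber}, the complex
\[a(0)\oplus a(1)\oplus a(2)\longrightarrow a(01)\oplus a(02)\oplus a(12)\longrightarrow a(012),\]
\[(f_0,f_1,f_2)\mapsto(f_0-f_1,\,f_2-f_0,\,f_1-f_2),\qquad(g_{01},g_{02},g_{12})\mapsto g_{01}+g_{02}+g_{12},\]
is the complex of global sections of a flasque resolution of $\dual$. We draw two consequences.

First, $H^2(X,\dual)=0$, because $S$ is affine and $\pi$ is proper with fibres of dimension one \cite[4.2.2]{EGA}. Thus
\begin{equation}\label{e:H2}
a(012)=a(01)+a(02)+a(12).
\end{equation}

Secondly, keeping only the components indexed by points of $X_\eta$ maps this resolution to the resolution of $\Omega^1_{X_\eta/K}$ by repartitions. This map therefore induces restriction on cohomology. For $(\omega_y)\in a(01)$ put $\lambda((\omega_y))=\sum_z\Res_z\omega_{\overline z}\in K$, a finite sum. Then
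\begin{equation}\label{e:generic}
\tr_\pi[g]=\lambda(g_{01})\quad\text{for every cocycle }g=(g_{01},g_{02},g_{12}).
\end{equation}

\subsection{Construction of the trace map}
For $\ul\omega=(\omega_{x,y})\in a(012)$ and a closed point $s\in S$, set
\[\Res_s\ul\omega=\sum_{y}\ \sum_{x\in y\cap X_s}\Res_{x,y}\omega_{x,y}\in K_s.\]

\begin{lemma}\label{l:adelic}
This sum is finite. The map $\Res_s$ equals $\lambda$ on $a(01)$ and vanishes on $a(02)$, and $\Res_s(a(12))\subseteq\varpi^{-c}\OO_s$ for some $c\geq0$.
\end{lemma}
\begin{proof}
Let $\ul\omega\in a(12,\mathcal M)$. For almost all $z$ the forms in $\mathcal M_z$ are regular at $z$, and then $\overline z$ contributes nothing, by lemma \ref{l:hor}. Each remaining horizontal curve meets $X_s$ in a finite set. Now let $y$ be a component of $X_s$, and take $\mathcal N$ as in the definition of $a(12,\mathcal M)$. Near the generic point of $y$ we have $\mathcal N\subseteq\OO_X\,\omega$ for a single form $\omega$. So $y$ contributes finitely many non-zero terms, by lemma \ref{l:finite}(ii).

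The value on $a(01)$ follows from theorem \ref{t:vert} and lemma \ref{l:hor}, and the value on $a(02)$ from proposition \ref{p:point}. On $a(12)$ the horizontal terms vanish. The vertical terms are bounded by lemma \ref{l:finite}(i), applied to a generator of $\dual_y$ for each of the finitely many components $y$ of $X_s$.
\end{proof}

Let $\Ad_S$ be the restricted product of the fields $K_s$, and let $\Ad_S(0)=\prod_s\OO_s$. The adelic complex of $S$ is $K\oplus\Ad_S(0)\to\Ad_S$, $(\alpha,\beta)\mapsto\alpha-\beta$, and its $H^0$ is $\OO_K$. Put
\[\Res=(\Res_s)_s,\qquad\Res'(g_{01},g_{02},g_{12})=(\lambda(g_{01}),-\Res g_{12}).\]

\begin{theorem}\label{t:trace}
The map $\Res$ sends $a(012)$ into $\Ad_S$ and $a(12)$ into $\Ad_S(0)$. The diagram
\[\begin{CD}
a(0)\oplus a(1)\oplus a(2)@>>>a(01)\oplus a(02)\oplus a(12)@>>>a(012)\\
@VVV@VV{\Res'}V@VV{\Res}V\\
0@>>>K\oplus\Ad_S(0)@>>>\Ad_S
\end{CD}\]
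commutes, and the induced map $H^1(X,\dual)\to\OO_K$ is Grothendieck's trace $\tr_\pi$.
\end{theorem}
\begin{proof}
By lemma \ref{l:adelic}, every triple $g$ in the middle term satisfies
\begin{equation}\label{e:square}
\Res_s(g_{01}+g_{02}+g_{12})=\lambda(g_{01})+\Res_sg_{12}.
\end{equation}
If $g$ is a cocycle then the left side is zero, so \eqref{e:generic} gives
\begin{equation}\label{e:cocycle}
-\Res_sg_{12}=\lambda(g_{01})=\tr_\pi[g]\in\OO_K\qquad\text{for every }s.
\end{equation}

Now let $\ul\omega\in a(12)$, fix $s$, and take $c$ as in lemma \ref{l:adelic}. By \eqref{e:H2} we may write $\varpi^{-c}\ul\omega=h_{01}+h_{02}+h_{12}$. Then $(-\varpi^ch_{01},\,-\varpi^ch_{02},\,\ul\omega-\varpi^ch_{12})$ is a cocycle, so \eqref{e:cocycle} shows that
\[\Res_s\ul\omega\in\OO_K+\varpi^c\Res_sh_{12}\subseteq\OO_s.\]
Thus $\Res(a(12))\subseteq\Ad_S(0)$. By \eqref{e:H2} and \eqref{e:square} it follows that $\Res(a(012))\subseteq K+\Ad_S(0)\subseteq\Ad_S$.

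The right square commutes by \eqref{e:square}. By \eqref{e:cocycle}, $\Res'$ sends a cocycle $g$ to $(\tr_\pi[g],\tr_\pi[g])$. Hence it kills coboundaries, so the left square commutes, and the induced map is $\tr_\pi$.
\end{proof}

\begin{remark}
Applying the theorem to an adele supported on one flag gives $\Res_{x,y}(\dual_y)\subseteq\OO_s$. This is the part of the description of $\dual$ in \cite{M1} that \cite{M2} uses as an input. The minus sign in $\Res'$ does not appear in the arXiv version of \cite{M2}, but it is required by the differentials displayed above.
\end{remark}

\section{Archimedean reciprocity along horizontal curves}\label{s:arch}
Now let $\OO_K$ be the ring of integers of a number field, and let $s$ range over all places of $K$. Fix a continuous character $\psi=\prod_s\psi_s$ of the full adele ring of $K$ which is trivial on $K$. By continuity, $\psi_s(\OO_s)=1$ for almost all $s$.

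For archimedean $s$ put $X_s=X_\eta\times_KK_s$. The points of a horizontal curve $y=\overline z$ over $s$ are defined to be the closed points $x\in X_s$ above $z$. For these, $\Res_{x,y}:\Omega\to K_s$ is the ordinary residue of the curve $X_s$ at $x$. For any curve $y$ and any $x\in y$ over any place $s$, put $\psi_{x,y}=\psi_s\circ\Res_{x,y}$.

\begin{theorem}
Let $y$ be a curve on $X$ and $\omega\in\Omega$. Then $\psi_{x,y}(\omega)=1$ for almost all $x\in y$, and
\[\prod_{x\in y}\psi_{x,y}(\omega)=1,\]
the points at infinity being included.
\end{theorem}
\begin{proof}
If $y$ lies in a fibre $X_s$, apply $\psi_s$ to theorem \ref{t:vert}.

Otherwise $y=\overline z$; put $\rho=\res_z\omega\in K(z)$. The points of $y$ over an archimedean place $s$ correspond to the factors $K(z)_v$ of $K(z)\otimes_KK_s$. A local parameter at $z$ remains one at each of them, so the residues there are $\Tr_{K(z)_v/K_s}\rho$, just as in lemma \ref{l:hor}. Thus for every $x\in y$, the residue $\Res_{x,y}\omega$ is a sum of such traces, and each place $v$ of $K(z)$ occurs for exactly one $x$. The number $\rho$ is integral at almost all $v$, so almost all factors are $1$. Their product is
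\[\prod_s\psi_s\Big(\sum_{v|s}\Tr_{K(z)_v/K_s}\rho\Big)=\psi(\Tr_{K(z)/K}\rho)=1.\qedhere\]
\end{proof}

\end{document}
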